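\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bflambda}{{\boldsymbol \lambda}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\disk}{{\overline{\mathbb D}}}
\newcommand{\der}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{L\"owner equations with infinitely many slits\\
and the dispersionless cmKP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The reduction of the real dcmKP hierarchy to the radial L\"owner equation
is extended from finitely many slits to any compact set of gradient lines
of a smooth function. For a class of monotone data the hodograph relation
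is solved globally, with estimates independent of the number of slits.
It is also shown that every probability measure on the circle drives a
solution.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Since the work of Gibbons and Tsarev \cite{GT}, L\"owner equations have
served to describe reductions of dispersionless hierarchies. Takasaki and
Takebe \cite{TT1,TT2} showed that the radial L\"owner equation in $N$
variables, combined with Tsarev's hodograph relation \cite{Ts}, gives
solutions of Teo's dispersionless coupled modified KP (dcmKP) hierarchy
\cite{Teo}. There $N$ is finite and the solution is a local implicit
function. In this article we remove both limitations for the real form of
the hierarchy, in which the Lax function is a conformal mapping.

The finite-variable theory has been carried over to the dispersionless
Toda hierarchy \cite{TTZ}, the universal Whitham hierarchy \cite{TT3} and
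other systems; see the survey by Akhmedova, Takebe and Zabrodin
\cite{ATZ}. Non-diagonalisable finite reductions are examined in
\cite{ALPG}. Pavlov, Prokhorov, Vasil'ev and Zakharov \cite{PPVZ} discuss
the limit $N\to\infty$ in the chordal case, and point out that their
system does not pass directly to infinitely many variables. A second class
of solutions consists of the mappings of domains with smooth boundary,
parametrized by the moments of a smooth density (Wiegmann and Zabrodin
\cite{WZ}, Zabrodin \cite{Z}). A matrix model interpretation of both
classes is given in \cite{TTZ}.

What lies between these two classes? One expects solutions with countably
many slits or with a Cantor set of slits. The difficulty is that the
coefficients of Tsarev's system contain $(\kappa_i-\kappa_j)^{-2}$, where
$\kappa_i$ are the driving functions, so the implicit function theorem
gives nothing uniform when slits accumulate. We show that such solutions
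exist on an explicit cone of times, the same for all sets of slits
(Theorem~\ref{thm:slits}). We also solve the initial value problem for the
L\"owner--Kufarev chain of an arbitrary constant driving measure
(Theorem~\ref{thm:measure}).

The proofs use an obstacle problem. This device is borrowed from the theory
of Hele-Shaw flows \cite{Gu,HM}, and the resulting variational principle
is akin to that of Lax and Levermore \cite{LL}. Penalization and
directional monotonicity are standard tools for it \cite{PSU}. The
obstacle problem yields a solution of the hierarchy when its contact sets
are connected and simply connected, which in general they are not. The new
point is an estimate which ensures this along curved slits, with no
regularity of the data across them (Lemma~\ref{lem:key}).

Sections \ref{sec:loewner} and \ref{sec:dcmkp} fix notation for the
L\"owner equation and the hierarchy. The results are stated in
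\S\ref{sec:results} and proved in \S\ref{sec:proofs}.

\section{Radial L\"owner equation}
\label{sec:loewner}

Fix $R_0>1$ and put $R_1=eR_0$, $R=e^2R_0$. Let $\disk$ be the closed unit
disk. A {\em hull} is a compact connected set $K$ with connected
complement such that $\disk\subset K\subset\{|z|\le R_0\}$. Let
\[
    w=g_K(z)=e^{-\phi(K)}z+b_0+b_1z^{-1}+\cdots,\qquad \phi(K)\in\mathbb R,
\]
map its complement conformally onto $|w|>1$, and let $f_K$ be the inverse.
We write $G_K(z,\zeta)$ for the Green function of the complement and
$G_K(z)=G_K(z,\infty)=\log|g_K(z)|$. Both are extended by zero to $K$. We
use three classical facts \cite{Po,La}.

\begin{itemize}
\item[(F1)] (Carath\'eodory.) The set of hulls is compact with respect to
locally uniform convergence of $f_K$. If $K_j\to K$ in this sense, then
$G_{K_j}(z)\to G_K(z)$ uniformly on bounded sets.
\item[(F2)] (Herglotz.) If $K\subset K'$, then
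$\log(g_K/g_{K'})$ is the integral of $(g_{K'}+\kappa)/(g_{K'}-\kappa)$
against a positive measure of mass $\phi(K')-\phi(K)$ on $|\kappa|=1$.
\item[(F3)] (Beurling.) Let $\delta\le1$. The harmonic measure
$\Delta G_K/2\pi$ of a disk of radius $\delta$ is at most $C\sqrt\delta$.
An arc of diameter $\delta$ in the complement of $K$, with one end on $K$,
is mapped by $g_K$ to a set of diameter at most $C\sqrt\delta$. Here $C$
depends only on $R_0$.
\end{itemize}

Now we introduce the slits. Let $\xi$ be a smooth real function on
$|z|\ge1$ without critical points, equal to $0$ on $|z|=1$ and to
$\log|z|$ for $|z|\ge R_0$. Let $\gamma_\alpha(x)$ be the point with
$\xi=x$ on the gradient line of $\xi$ issuing from $e^{i\alpha}$. Then
$(x,\alpha)$ are orthogonal coordinates on $|z|\ge1$. Any finite family of
disjoint smooth arcs leaving the circle at right angles lies on such
lines, for suitable $\xi$ and $R_0$. (Straighten the arcs by a
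diffeomorphism, pull back $\log|z|$, and tilt its level curves near the
arcs.)

An upper semicontinuous function $\bflambda=(\lambda_\alpha)$ on the
circle, with values in $[0,\log R_0]$, defines the hull
\[
    K(\bflambda)=\disk\cup\{\gamma_\alpha(x): 0\le x\le\lambda_\alpha\}.
\]
By (F3) the {\em driving functions}
\[
    \kappa_\alpha(\bflambda)
    =\lim_{x\downarrow\lambda_\alpha}g_{K(\bflambda)}(\gamma_\alpha(x)),
    \qquad |\kappa_\alpha|=1,
\]
exist for all $\alpha$. When only $N$ of the $\lambda_\alpha$ are
positive, we number them by $i$ and write $\der_i=\der/\der\lambda_i$.
Then $g=g_{K(\bflambda)}$ satisfies the radial L\"owner system of
\cite{TT1}:
\begin{equation}
    \der_i\log g=\frac{\kappa_i+g}{\kappa_i-g}\,\der_i\phi,\qquad
    \der_i\log\kappa_j
    =\frac{\kappa_i+\kappa_j}{\kappa_i-\kappa_j}\,\der_i\phi
    \quad(i\ne j).
\label{loewner}
\end{equation}

\section{dcmKP hierarchy}
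\label{sec:dcmkp}

The times are $\tau=(s,t)$ with $s\in\mathbb R$ and
$t=(t_1,\dots,t_m)\in\mathbb C^m$. We put $\|t\|=\sum R^n|t_n|$. The
number $m$ is arbitrary, and the constants in our theorems do not depend
on it.

For a hull $K$ let $\Phi_n(w)=(f_K(w)^n)_{\ge0}$ be the Faber polynomials,
and set
\[
    \calB_n=\Phi_n-\tfrac12\Phi_n(0),\qquad
    \calB_n^*(w)=\overline{\calB_n(1/\bar w)},\qquad
    v^n(\kappa)=\kappa\,\Phi_n'(\kappa).
\]
The dcmKP hierarchy for $\calL=f_{K(\tau)}(w)$ is the first of the systems
\begin{equation}
    \frac{\der\calL}{\der t_n}=\{\calB_n,\calL\},\qquad
    \frac{\der\calL}{\der\bar t_n}=-\{\calB_n^*,\calL\},
\label{lax}
\end{equation}
where $\{A,B\}=wA_wB_s-wA_sB_w$ and the time derivatives are Wirtinger
derivatives. The second system completes it to the real dispersionless
Toda hierarchy. Both are encoded in the differential of the $S$-function,
\[
    \omega(z)=\log g\,ds
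    +\sum_n\bigl(\calB_n(g)\,dt_n-\calB_n^*(g)\,d\bar t_n\bigr),
    \qquad g=g_{K(\tau)}(z).
\]
Since $\Phi_n(g(z))=z^n+O(z^{-1})$, we have
\begin{equation}
    \omega=\log z\,ds+\sum z^ndt_n
    -\Bigl(\phi\,ds+\Re\sum\Phi_n(0)\,dt_n\Bigr)+O(z^{-1}).
\label{expansion}
\end{equation}

We call a family of hulls $K(\tau)$ on an open set of times {\em growing}
if $\phi$ is locally Lipschitz and $K(\tau)\subset K(\tau')$ whenever
$s'-s\ge\|t'-t\|$. Comparing two nearby hulls with a third which contains
both, we see from (F1) and (F2) that $g_{K(\tau)}(z)$ is then locally
Lipschitz on the open set $\{(\tau,z):z\notin K(\tau)\}$. By the theorems
of Rademacher and Vitali, at almost every $\tau$ it is differentiable for
all $z\notin K(\tau)$. A {\em solution} will mean a growing family such
that $\omega(z)$ is a closed form in $\tau$ for all large $z$.

\begin{lemma}
\label{lem:lax}
A solution satisfies \eqref{lax} almost everywhere. For almost every
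$\tau$ there is a positive measure $\mu_\tau$ on the unit circle such that
\begin{equation}
    \frac{\der\log g}{\der s}
    =\int\frac{\kappa+g}{\kappa-g}\,d\mu_\tau(\kappa),\qquad
    \frac{\der\log g}{\der t_n}
    =\int v^n(\kappa)\frac{\kappa+g}{\kappa-g}\,d\mu_\tau(\kappa).
\label{kufarev}
\end{equation}
\end{lemma}

\begin{proof}
Closedness gives $\der_{t_n}\log g=\der_s[\calB_n(g)]$ and
$\der_{\bar t_n}\log g=-\der_s[\calB_n^*(g)]$. Differentiation of
$\calL(g(z))=z$ turns these into \eqref{lax}. The first formula in
\eqref{kufarev} follows from (F2). The difference of the two sides of the
second one is $E(g)$, where
\[
    E(w)=(\der_s\calB_n)(w)
    +\int\bigl(w\calB_n'(w)-v^n(\kappa)\bigr)
    \frac{\kappa+w}{\kappa-w}\,d\mu_\tau(\kappa)
\]
is a polynomial. We have $E(0)=\frac12\der_s\Phi_n(0)-\int v^nd\mu_\tau$.
On the other hand, $\calB_n(g)=z^n-\frac12\Phi_n(0)+O(z^{-1})$ shows that
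$E(\infty)=-E(0)$. Hence $E=0$.
\end{proof}

The real part of $\omega$, evaluated on a vector $\tau$, is
\[
    H_K[\tau](z)=s\log|g|
    +\Re\sum t_n\bigl(\calB_n(g)-\calB_n(1/\bar g)\bigr),\qquad g=g_K(z).
\]
Extended by zero to $K$, it is continuous. It is harmonic outside $K$, and
on $|z|\ge1$ it differs by a bounded function from
$\psi_\tau=s\log|z|+\Re\sum t_nz^n$. The formula shows that
\begin{equation}
    \frac{H_K[\tau]}{G_K}\longrightarrow
    \langle v(\kappa),\tau\rangle:=s+2\Re\sum v^n(\kappa)t_n
    \quad\text{as } g\to\kappa,\ |\kappa|=1.
\label{ratio}
\end{equation}
Moreover
\begin{equation}
    \bigl|H_K[\tau]-sG_K\bigr|\le\|t\|\,G_K\qquad(|z|\le R).
\label{bound}
\end{equation}
Indeed, $H_K[(0,t)]$ is $\psi_{(0,t)}$ minus the bounded harmonic
extension of its values on $\der K$. On $|z|=R$ its modulus is therefore
at most $2\|t\|$, while $G_K\ge\log(R/R_0)=2$. The maximum principle gives
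\eqref{bound}.

\section{Main results}
\label{sec:results}

Fix $\ell<\log R_0$. The hodograph data are a finite positive measure
$\nu$ on the circle and a bounded Borel function $\rho(x,\alpha)\ge0$
which vanishes for $x>\ell$. The support of $\nu$ is the set of slits, and
it may be any compact set. Let $\sigma$ be the measure
$\rho(x,\alpha)\,dx\,d\nu(\alpha)$ in the $z$-plane. For a hull $K$ and
for $\bflambda$ as in \S\ref{sec:loewner} define
\begin{align}
    W(K;\tau)&=s\,\phi(K)+\Re\sum t_n\Phi_n(0)-\int G_K\,d\sigma,
\label{def:W}\\
    F_\alpha(\bflambda)&=-\lim_{x\downarrow\lambda_\alpha}
    \int\frac{G_{K(\bflambda)}(\gamma_\alpha(x),\zeta)}
             {G_{K(\bflambda)}(\gamma_\alpha(x))}\,d\sigma(\zeta),
\label{def:F}
\end{align}
the latter whenever the limit exists. The domain of the solution will be
the cone
\[
    \calC=\{(s,t): s<0,\ \|t\|<|s|/2\}.
\]

\begin{theorem}
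\label{thm:slits}
There are constants $M$ and $C$, depending only on $\xi$ and $R_0$, with
the following property. Let $\nu$ be arbitrary and assume that
\begin{equation}
    e^{Mx}\rho(x,\alpha)\ \text{ is non-increasing in } x .
\label{monotone}
\end{equation}
\begin{itemize}
\item[(i)] For every $\tau\in\calC$ the function $W(\,\cdot\,;\tau)$ has
exactly one maximizer among all hulls. It has the form
$K(\bflambda(\tau))$, with $\lambda_\alpha=0$ for
$\alpha\notin\supp\nu$.
\item[(ii)] These hulls form a solution on the whole of $\calC$. In
particular $\calL=f_{K(\bflambda(\tau))}(w)$ satisfies the dcmKP
hierarchy. The measure $\mu_\tau$ is carried by the closure of
$\{\kappa_\alpha:\alpha\in\supp\nu\}$. As $s$ runs from $-\infty$ to $0$
with $t=0$, the hull grows from $\disk$ to $\disk\cup\supp\sigma$, the
limits being taken as in {\rm(F1)}.
\item[(iii)] Every $\lambda_\alpha$ is locally Lipschitz. Wherever it is
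differentiable,
\begin{equation}
    \frac{\der\lambda_\alpha}{\der t_n}
    =v^n(\kappa_\alpha)\frac{\der\lambda_\alpha}{\der s},\qquad
    0\le\frac{\der\lambda_\alpha}{\der s}\le\frac{C}{|s|}.
\label{hydro}
\end{equation}
If $\der\lambda_\alpha/\der s\ne0$, the limit \eqref{def:F} exists and
the hodograph relation holds:
\begin{equation}
    F_\alpha(\bflambda)=s+2\Re\sum v^n(\kappa_\alpha)\,t_n .
\label{hodograph}
\end{equation}
\item[(iv)] If measures $\sigma_N$ of this class converge weakly to
$\sigma$, the Lax functions converge locally uniformly on
$\calC\times\{|w|>1\}$. Every solution above is such a limit of solutions
with finitely many slits.
\end{itemize}
\end{theorem}

For finitely many slits these are hodograph solutions in the sense of
\cite{TT1}, with the terms in $\bar t_n$ included:

\begin{proposition}
\label{prop:finite}
In Theorem~\ref{thm:slits} let $\sigma$ be carried by $N$ gradient lines,
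each of positive mass. Then the corresponding $\lambda_i(\tau)$ are
positive and \eqref{hodograph} holds for them at every point of $\calC$.
For positive $\lambda_1,\dots,\lambda_N$,
\begin{gather}
    F_i(\bflambda)=-\int_{\mathbb C\setminus K(\bflambda)}
    \Re\frac{g(\zeta)+\kappa_i}{g(\zeta)-\kappa_i}\,d\sigma(\zeta),
\label{Fi}\\
    \der_iF_j=V_{ij}(F_i-F_j),\qquad
    V_{ij}=\frac{2\kappa_i\kappa_j}{(\kappa_i-\kappa_j)^2}\,\der_i\phi
    \qquad(i\ne j).
\label{tsarev}
\end{gather}
\end{proposition}

The second theorem prescribes the driving measure instead of the slits.

\begin{theorem}
\label{thm:measure}
Let $T>0$ and $R_0=5e^T$. There are $c,C>0$, depending only on $T$, with
the following property. Let $\mu$ be any probability measure on the unit
circle, and let $K_s$ be the hulls of the L\"owner--Kufarev equation
\[
    \frac{\der g_s}{\der s}
    =g_s\int\frac{\kappa+g_s}{\kappa-g_s}\,d\mu(\kappa),\qquad g_0(z)=z.
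\]
Then on $\calD=\{0<s<T,\ \|t\|<c\min(s,T-s)\}$ there is exactly one
solution with $K(s,0)=K_s$. It satisfies $0\le\der_s\phi\le C/(T-s)$ and
depends continuously on $\mu$ in the weak topology.
\end{theorem}

If $\supp\mu$ is infinite, this solution does not come from
\eqref{loewner} for any $N$, because $\der_s\log g$ at $t=0$ is not a
rational function of $g$.

Let us also state the limits of these results. The solutions are Lipschitz
in the times, and we do not claim more smoothness. For finite $N$ the data
are $N$ functions of one variable, as in Tsarev's method, but the global
conclusion is obtained under the inequality \eqref{monotone}. Formal
complex solutions, which are allowed in \cite{TT1}, are not treated.

\section{Proofs}
\label{sec:proofs}

\subsection{The obstacle problem}
\label{sec:obstacle}

In this subsection $\sigma$ is any positive measure with compact support
in $|z|<R_0$ which gives mass $O(\sqrt\delta)$ to disks of radius
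$\delta$. For $\tau\in\calC$ we seek a continuous function $u=u_\tau$ on
$|z|\ge1$ such that
\begin{itemize}
\item[(O1)] $u=0$ on $|z|=1$, $u\ge0$ for $|z|\le R_0$, and $u+\psi_\tau$
is bounded;
\item[(O2)] $\Delta u\le2\pi\sigma$ in $|z|>1$, with equality outside the
{\em contact set} $K(\tau)=\disk\cup\{|z|\le R_0: u=0\}$.
\end{itemize}

The following {\em comparison principle} holds. Let $r=R_1$ or $r=\infty$.
Let $\hat u$ be continuous on $1<|z|\le r$ and non-negative for
$|z|\le R_0$, with $\Delta\hat u\le2\pi\sigma$. Suppose that
$\hat u\ge u$ on $|z|=r$; for $r=\infty$ suppose instead that $\hat u-u$
is bounded below. Then $\hat u\ge u$. Indeed, $\hat u-u$ is non-negative
on the contact set, has non-negative lower limits at the unit circle, and
is superharmonic elsewhere.

In particular $u_\tau$ is unique. Put $\delta=|s-s'|+\|t-t'\|$. Comparing
$u_{\tau'}$ with $u_\tau+H_\disk[\tau-\tau']+\delta\log|z|$ and using
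\eqref{bound}, we also obtain
\begin{equation}
    |u_\tau-u_{\tau'}|\le2\delta\log R\qquad(|z|\le R).
\label{u:lip}
\end{equation}

For existence, take smooth densities $\sigma_j\to\sigma$, supported in
$|z|<R_0$, which satisfy the bound $O(\sqrt\delta)$ uniformly. Take a
smooth weight $\varpi>0$. Let $\beta$ be a smooth concave increasing
function, linear on the negative axis, with $\beta(0)=0$ and
$\beta(\infty)=1$. Consider
\begin{equation}
    \Delta u_j=2\pi\sigma_j\,\beta(j\varpi u_j),\qquad
    u_j|_{|z|=1}=0,\qquad u_j+\psi_\tau\ \text{bounded}.
\label{penalized}
\end{equation}
In the variable $1/z$ this is a Dirichlet problem in the unit disk for
$u_j+H_\disk[\tau]$, with a monotone Lipschitz nonlinearity. So it has a
unique solution, which is smooth up to the circle and smooth in $\tau$. By
\eqref{bound}, $-H_\disk[\tau]$ is a supersolution and
$-H_{\{|z|\le R_0\}}[\tau]$ is a subsolution. Hence
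\begin{equation}
    \tfrac12|s|\log^+(|z|/R_0)\le u_j\le\tfrac32|s|\log|z|
    \qquad(1\le|z|\le R).
\label{u:bounds}
\end{equation}
The function $-u_j-H_\disk[\tau]$ is the Green potential of a measure
between $0$ and $\sigma_j$. The bound $O(\sqrt\delta)$ makes these
potentials uniformly bounded and equicontinuous. Any limit $u$ of the
$u_j$ satisfies (O1) and (O2), because $\beta(j\varpi u_j)\to1$ locally
uniformly where $u>0$. By uniqueness the whole sequence converges to
$u_\tau$.

\begin{proposition}
\label{prop:general}
Suppose that, on an open subset of $\calC$, the contact set $K(\tau)$ is a
hull and $\phi(K(\tau))$ is Lipschitz in $s$, locally uniformly in $\tau$.
Then $K(\tau)$ is a solution, and it is the only maximizer of
$W(\,\cdot\,;\tau)$. Moreover
\begin{equation}
    u_{\tau'}\ge u_\tau-H_{K(\tau)}[\tau'-\tau].
\label{subgradient}
\end{equation}
\end{proposition}

\begin{proof}
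For any hull $K$ put
\[
    u_{K,\tau}(z)=-H_K[\tau](z)-\int G_K(z,\zeta)\,d\sigma(\zeta).
\]
This function is continuous and vanishes on $K$. Outside $K$ the
difference $u_\tau-u_{K,\tau}$ is bounded and superharmonic, with
non-negative boundary values. For $K=K(\tau)$ it is harmonic with zero
boundary values. Thus
\begin{equation}
    u_\tau=u_{K(\tau),\tau}\ge u_{K,\tau}.
\label{envelope}
\end{equation}
The inequality $u_{\tau'}\ge u_{K(\tau),\tau'}$ is \eqref{subgradient}.
Exchanging $\tau$ and $\tau'$, we get
\[
    H_{K(\tau')}[\tau'-\tau]\le u_\tau-u_{\tau'}\le H_{K(\tau)}[\tau'-\tau].
\]
If $s'-s\ge\|t'-t\|$, the left side is non-negative for $|z|\le R$ by
\eqref{bound}, so $K(\tau)\subset K(\tau')$. It follows that $\phi$ is
locally Lipschitz in all times, and the family is growing.

In particular $H_{K(\tau)}$ is continuous in $\tau$, and the two
inequalities give $du_\tau(z)=-\Re\omega(z)$. Consider a component of
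$d\omega$ in real coordinates, integrated against a real test function of
$\tau$. It is holomorphic in $R_0<|z|\le\infty$ and its real part
vanishes. By \eqref{expansion} its value at infinity is real. Hence
$d\omega=0$.

By \eqref{expansion}, the value of $u_{K,\tau}+\psi_\tau$ at infinity is
$W(K;\tau)$. So \eqref{envelope} shows that $K(\tau)$ is a maximizer. Let
$K$ be any maximizer. By the minimum principle at infinity,
$u_\tau=u_{K,\tau}$ outside $K$. Therefore $\der K\subset K(\tau)$, and
$K\subset K(\tau)$. For $s'<s$ we have
$u_{(s',t)}\ge u_\tau+(s-s')G_K$ outside $K$, so $K(s',t)\subset K$.
Letting $s'\uparrow s$ gives $G_K\le G_{K(\tau)}$, that is,
$K(\tau)\subset K$.
\end{proof}

By (F1), $W$ is jointly continuous in $K$ and $\sigma$. So if
$\sigma_N\to\sigma$ weakly, every limit of maximizers for $\sigma_N$ is a
maximizer for $\sigma$. When the proposition applies to all these
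measures, their hulls therefore converge at each $\tau$. We refer to this
as {\em stability}.

\subsection{Monotonicity along the slits}

Let $\sigma$ be as in \S\ref{sec:results}. It gives mass $O(\delta)$ to
disks of radius $\delta$. We work on the annulus $1\le|z|\le R_1$. All
constants chosen below depend only on $\xi$ and $R_0$.

\begin{lemma}
\label{lem:key}
There are $M$ and $C$ such that \eqref{monotone} implies
$K(\tau)=K(\bflambda(\tau))$ for some $\bflambda(\tau)$ and
\begin{equation}
    0\le\lambda_\alpha(s',t)-\lambda_\alpha(s,t)\le C\log(s/s')
\label{tips}
\end{equation}
for all $\alpha$, whenever $s<s'$ and $(s',t)\in\calC$.
\end{lemma}

\begin{proof}
{\em Step 1: a normal form for the Laplacian.}
Use $y=e^{\Lambda x}$ in place of $x$. Put
$p=|\der_\alpha\gamma|/|\der_y\gamma|$ and
$J=|\der_\alpha\gamma|\,|\der_y\gamma|$. Since
$p=\Lambda e^{\Lambda x}|\der_\alpha\gamma|/|\der_x\gamma|$, we can fix
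$\Lambda>0$ so that $p_y>0$. By orthogonality,
$J\Delta=\der_y\,p\,\der_y+\der_\alpha\,p^{-1}\der_\alpha$. Hence
\[
    \calA U:=p^{1/2}J\Delta(p^{1/2}U)=(aU_y)_y+U_{\alpha\alpha}+bU,
\]
where $a=p^2$, $a_y>0$ and $b$ is smooth. The only derivative in $\alpha$
now has a constant coefficient. For $D=\der_y+k$ with $k$ constant, a
direct computation gives
\begin{equation}
\begin{gathered}
    D\calA=\tilde\calA D+\tilde b,\\
    \tilde\calA=\calA+a_y\der_y+a_{yy}-ka_y,\qquad
    \tilde b=k^2a_y-ka_{yy}+b_y .
\end{gathered}
\label{commute}
\end{equation}
For large $k$ we have $\tilde b\ge0$, and the zeroth order coefficient
$b+a_{yy}-ka_y$ of $\tilde\calA$ is negative. Then $\tilde\calA-q$ obeys
the minimum principle on the annulus for every function $q\ge0$.

{\em Step 2: the penalized equation.}
Obtain $\sigma_j=\rho_j\,dx\,d\alpha$ by mollifying $\sigma$ in $\alpha$
and averaging $\rho(x+x',\alpha)$ smoothly over $0<x'<1/j$. This preserves
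\eqref{monotone} and the bound $O(\delta)$. In \eqref{penalized} take
$\varpi=e^{ky}p^{-1/2}$, and put $U=p^{-1/2}u_j$ and $Z=-\der_sU$. Then
\[
    \calA U=\theta\,\beta(je^{ky}U),\qquad \calA Z=qZ,
\]
where
\[
    \theta=\frac{2\pi p^{1/2}\rho_j}{\Lambda y},\qquad
    q=je^{ky}\theta\,\beta'(je^{ky}U)\ge0 .
\]
The function $-\der_su_j$ solves a linear equation with a non-negative
potential supported in $|z|<R_0$. It vanishes on the unit circle and is
$\log|z|+O(1)$ at infinity. By the maximum principle,
\[
    \log^+(|z|/R_0)\le-\der_su_j\le\log|z|.
\]
Both $u_j$ and $\der_su_j$ are harmonic in $R_0<|z|<R$. These bounds,
\eqref{u:bounds} and the interior gradient estimate show that, for large
$k$,
\[
    DU\ge|s|,\qquad DZ\ge0,\qquad Z\le\mathrm{const}
    \qquad\text{on } |z|=R_1 .
\]
On $|z|=1$ we have $U=Z=0$, and $DU,DZ\ge0$ there because $U,Z\ge0$. We
now fix $k$. Then we fix $M$ so that $e^{ky-Mx}p^{1/2}/y$ decreases along
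the slits. By \eqref{monotone}, $e^{ky}\theta$ is non-increasing in $y$,
that is, $D\theta\le0$.

{\em Step 3: three applications of the minimum principle.}
Apply $D$ to the equation for $U$. By \eqref{commute},
\begin{equation}
    (\tilde\calA-q)DU=(D\theta)\,\beta(je^{ky}U)-\tilde bU\le0 .
\label{super}
\end{equation}
Hence $DU\ge0$, so $e^{ky}U$ is non-decreasing in $y$. Since $\beta$ is
concave, it follows that $q_y\le0$. Applying $D$ to the equation for $Z$,
we find
\[
    (\tilde\calA-q)DZ=q_yZ-\tilde bZ\le0 .
\]
Hence $Z_y\ge-kZ$. For a constant $l>0$ this gives
\begin{align*}
    e^{-ly}(\tilde\calA-q)(e^{ly}Z)
    &=(2al+a_y)Z_y+(al^2+2a_yl+a_{yy}-ka_y)Z\\
    &\ge\bigl(al^2+2(a_y-ka)l+a_{yy}-2ka_y\bigr)Z,
\end{align*}
which is non-negative if $l$ is large. By \eqref{super}, the function
$DU-\varepsilon|s|e^{ly}Z$ is then a supersolution for $\tilde\calA-q$.
For a small constant $\varepsilon>0$ it is non-negative on both boundary
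circles. We conclude that $DU\ge\varepsilon|s|Z\ge0$.

{\em Step 4: the limit.}
We have shown that $Y=\varpi u_j=e^{ky}U$ satisfies
\[
    Y_y\ge0,\qquad Y_s\le0,\qquad Y_y+\varepsilon|s|Y_s\ge0 .
\]
The corresponding monotonicity properties pass to the limit
$\varpi u_\tau$. By the first one, the contact set meets each gradient
line in an interval $0\le x\le\lambda_\alpha$. As the contact set is
closed, $\bflambda$ is upper semicontinuous. By the second,
$\lambda_\alpha$ is non-decreasing in $s$. By the third, $\varpi u_\tau$
is non-decreasing along the curves $h\mapsto(y+h,se^{-\varepsilon h})$.
Since $dx/dy\le1/\Lambda$, we get
$\lambda_\alpha(se^{-\varepsilon h},t)\le\lambda_\alpha(s,t)+h/\Lambda$
for small $h>0$. Iteration gives \eqref{tips}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:slits}}

We first show that for small $h>0$ and all $\bflambda\le\ell$,
\begin{equation}
    \phi(K(\bflambda+h))\le\phi(K(\bflambda))+Ch .
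\label{capacity}
\end{equation}
Denote these two values of $\phi$ by $\phi_h$ and $\phi_0$. The map
$\Psi:\gamma_\alpha(x)\mapsto\gamma_\alpha(x+h)$ is
$(1+O(h))$-quasiconformal, and $\Psi(z)=e^hz$ for $|z|\ge R_0$. The
Dirichlet integral of $\min(G_{K(\bflambda)},L)$ is $2\pi L$, and the part
of it over $|z|<R_0$ is at most $2\pi\log R_0$. Hence
$\min(G_{K(\bflambda)},L)\circ\Psi^{-1}$ has Dirichlet integral at most
$2\pi L+O(h)$.

This function vanishes on $K(\bflambda+h)$. It equals $L$ outside a curve
on which $\log|z|=L+\phi_0+h+o(1)$ as $L\to\infty$. By Dirichlet's
principle its integral is at least
\[
    \frac{2\pi L^2}{L+\phi_0+h-\phi_h+o(1)}
    =2\pi(L+\phi_h-\phi_0-h)+o(1).
\]
This proves \eqref{capacity}.

(i) A tip $\gamma_\alpha(\lambda_\alpha)$ with $\lambda_\alpha>0$ lies in
$\supp\sigma$. Otherwise $u_\tau\ge0$ would be superharmonic near the tip
and would vanish in a neighbourhood of it. Thus $\bflambda\le\ell$, and
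$\lambda_\alpha=0$ for $\alpha\notin\supp\nu$. By \eqref{tips} and
\eqref{capacity}, Proposition~\ref{prop:general} applies on all of
$\calC$. This proves (i) and shows that the hulls form a solution.

(ii) Let $I$ be a closed arc of the circle at positive distance from the
points $\kappa_\alpha$, $\alpha\in\supp\nu$. For $s'$ slightly larger than
$s$, (F3) and \eqref{tips} show that
$g_{K(\tau)}(K(s',t)\setminus K(\tau))$ stays away from $I$. The functions
\[
    (G_{K(\tau)}-G_{K(s',t)})\circ f_{K(\tau)}/(s'-s)
\]
are therefore non-negative and harmonic in a fixed one-sided neighbourhood
of $I$, and they vanish on $I$. By reflection and Harnack's inequality,
their limit vanishes on the interior of $I$. This limit is the Poisson
integral of $\mu_\tau$, which gives the assertion on the support.

By \eqref{monotone}, $K^\sigma=\disk\cup\supp\sigma$ is a hull, and it
contains every $K(\tau)$. Comparing the value of $W$ at $K=K(s,0)$ with
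its values at $\disk$ and $K^\sigma$, we obtain
\[
    |s|\,\phi(K)\le\int\log|\zeta|\,d\sigma(\zeta),\qquad
    \int G_K\,d\sigma\le|s|\,\phi(K^\sigma).
\]
With (F1) these give the limits as $s\to-\infty$ and $s\to0$.

(iii) The Lipschitz property and the bound in \eqref{hydro} follow from
\eqref{tips}, since the family is growing. Suppose that
$\lambda_\alpha(\tau')>\lambda_\alpha(\tau)$. At the points of the slit
between the two tips we have $u_{\tau'}=0$, so \eqref{subgradient} gives
$0\le u_\tau\le H_{K(\tau)}[\tau'-\tau]$ there. By \eqref{ratio},
\begin{equation}
    0\le\limsup_{x\downarrow\lambda_\alpha(\tau)}
    \frac{u_\tau}{G_{K(\tau)}}(\gamma_\alpha(x))
    \le\langle v(\kappa_\alpha),\tau'-\tau\rangle .
\label{halfspace}
\end{equation}
If $\lambda_\alpha$ is differentiable at $\tau$, the linear form
$\langle v(\kappa_\alpha),\cdot\,\rangle$ is thus non-negative on every
vector on which $d\lambda_\alpha$ is positive. So $d\lambda_\alpha$ is a
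multiple of it, which is the equation in \eqref{hydro}.

If $\der_s\lambda_\alpha>0$, take $\tau'=(s',t)$ in \eqref{halfspace} and
let $s'\downarrow s$. Then $u_\tau/G_{K(\tau)}\to0$ at the tip. By
\eqref{envelope} and \eqref{ratio}, this is \eqref{hodograph}.

(iv) Stability gives convergence at each $\tau$. It is locally uniform
because the Lipschitz bounds do not depend on $\sigma$. To approximate
$\sigma$, divide the circle into $N$ equal arcs and move the mass over
each arc to the gradient line through its midpoint, keeping $x$ fixed.
This preserves \eqref{monotone}. \qed

\subsection{Proof of Proposition~\ref{prop:finite}}

Put $P_i=(g(\zeta)+\kappa_i)/(g(\zeta)-\kappa_i)$. The integrand in
\eqref{def:F} tends to the Poisson kernel $\Re P_i$. If $\lambda_i(\tau)$
were zero, $\Re P_i$ would be comparable to $1/x$ near the base of the
$i$-th line, where $\rho$ is bounded below. Fatou's lemma and
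\eqref{envelope} would give $u_\tau/G_{K(\tau)}\to-\infty$, contrary to
$u_\tau\ge0$.

Let all $\lambda_i$ be positive. In the coordinate
$(z-\gamma_i(\lambda_i))^{1/2}$ the boundary is smooth near the tip. So by
Kellogg's theorem \cite{Po}, $g$ maps the continuation of the slit to a
$C^1$ arc orthogonal to the circle at $\kappa_i$. On this arc the image of
$\sigma$ has density $O(|g-\kappa_i|)$. The part $|g-\kappa_i|<\delta$
therefore contributes $O(\delta)$ to the integrals in \eqref{def:F} and
\eqref{Fi}, uniformly as $x\downarrow\lambda_i$ and locally uniformly in
$\bflambda$. This proves \eqref{Fi} and the continuity of $F_i$.

From \eqref{loewner} one finds $\der_iP_j=V_{ij}(P_i-P_j)$, as in
\cite{TT2}. The coefficient $V_{ij}$ is real, and $\Re P_j$ tends to zero
when the $i$-th tip reaches $\zeta$. Integration against $\sigma$ gives
\eqref{tsarev}.

Finally, $\der_iG_K=-\der_i\phi\,\Re P_i$. The computation of $E$ in
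Lemma~\ref{lem:lax}, applied to $\der_i$, gives
$\der_i\Phi_n(0)=2v^n(\kappa_i)\,\der_i\phi$. Hence
\[
    \der_iW=\der_i\phi\,\bigl(\langle v(\kappa_i),\tau\rangle-F_i\bigr),
\]
with $\der_i\phi>0$. This vanishes at the maximizer. \qed

\subsection{Proof of Theorem~\ref{thm:measure}}

{\em Existence.}
The maps $f_h=g_h^{-1}$ form the flow of the holomorphic vector field
\[
    X(z)=z\int\frac{z+\kappa}{z-\kappa}\,d\mu(\kappa)
\]
on $|z|>1$. Since $\Re(X/z)\ge(|z|-1)/(|z|+1)$, forward orbits tend to
infinity and backward orbits approach the unit circle. We have
$\phi(K_s)=s$, so $K_s\subset\{|z|\le4e^s\}$. Put
\[
    G_r=G_{K_r},\qquad Q=\int_0^TG_r\,dr,\qquad \sigma=\Delta Q/2\pi .
\]
(For smooth chains, this way of attaching a potential to a chain is used
by Ross and Witt Nystr\"om \cite{RW}.) By (F3), the results of
\S\ref{sec:obstacle} apply to $\sigma$. From now on $u_{s,t}$ and $K(s,t)$
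refer to the obstacle problem with parameter $(s-T,t)$, and $c\le1/2$. The
function $\int_s^TG_r\,dr$ satisfies (O1) and (O2) with contact set $K_s$.
Hence it equals $u_{s,0}$.

The flow property gives $G_r\circ f_h=G_{r-h}$ for $r\ge h$ and
$G_r\circ f_h=\log|f_{h-r}|$ for $r<h$. Therefore
\[
    Q\circ f_h-Q=\int_0^h\log|f_r|\,dr-\int_{T-h}^TG_r\,dr
\]
is superharmonic. So is $(u_{s,t}-Q)\circ f_h$. Adding them, we obtain
\begin{equation}
    \Delta(u_{s,t}\circ f_h)\le2\pi\sigma .
\label{pullback}
\end{equation}

The derivative of $u_{s,0}$ along the flow is $G_s-G_T$. This function is
positive and harmonic in $|z|>R_0$, and equals $T-s$ at infinity. By
Harnack's inequality it is at least $(T-s)/3$ for $|z|\ge R_1$. By
\eqref{u:lip}, the gradient of the harmonic function $u_{s,t}-u_{s,0}$ is
$O(\|t\|)$ on $R_1\le|z|\le2R_1$. On this annulus $X$ is bounded
independently of $\mu$. So for small $c$ the derivative of $u_{s,t}$ along
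the flow is at least $(T-s)/4$ there.

Let $h>0$ be small and $0\le s'-s\le(T-s)h/(8\log R)$. Using \eqref{u:lip}
again, we find $u_{s',t}\circ f_h\ge u_{s,t}$ on $|z|=R_1$. By
\eqref{pullback} and the comparison principle, the same holds for
$1<|z|\le R_1$. Consequently
\begin{equation}
    f_h\bigl(\mathbb C\setminus K(s,t)\bigr)
    \subset\mathbb C\setminus K(s',t).
\label{invariance}
\end{equation}

For $s'=s$ this says that the complement of $K(s,t)$ is forward invariant,
so it is connected. It also says that $K(s,t)$ contains the backward orbit
of each of its points outside $\disk$, so $K(s,t)$ is connected. Thus
$K(s,t)$ is a hull. For $s'>s$, \eqref{invariance} and the Schwarz lemma
give $\phi(s',t)\le\phi(s,t)+h$. The comparison principle gives
$u_{s',t}\le u_{s,t}$, and hence $\phi(s,t)\le\phi(s',t)$. So
$0\le\der_s\phi\le8\log R/(T-s)$. Proposition~\ref{prop:general} now shows
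that $K(s,t)$ is a solution. Since $Q$ depends continuously on $\mu$,
stability gives continuous dependence.

{\em Uniqueness.}
Let $\hat K(\tau)$ be any solution on $\calD$ with $\hat K(s,0)=K_s$. Fix
$z$ and put $G(\tau)=G_{\hat K(\tau)}(z)$. By analytic continuation in
$z$, the continuous form $\eta=H_{\hat K(\tau)}[d\tau](z)$ is closed on
the set where $G>0$. We claim that it is closed on all of $\calD$. Only
the case $|z|\le R_0$ needs proof.

Let $\chi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$.
We have $\eta=O(G)$ by \eqref{bound}, and $dG=O(|\der_sG|)$ because the
family is growing. So $d(\chi(G/\varepsilon)\eta)$ is $O(|\der_sG|)$ and
is supported where $\varepsilon\le G\le2\varepsilon$. As $G$ is monotone
in $s$, the $L^1$ norm of this form is $O(\varepsilon)$. The claim
follows.

Integrating the bounded closed form $\eta$ along straight segments, we may
therefore define
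\[
    u(z)=\int_\tau^{(T,0)}\eta=Q(z)-\int_{(0,0)}^\tau\eta .
\]
By \eqref{bound}, for $|z|\le R$ the integrand on each segment lies
between two positive multiples of $G$. The first expression shows that $u$
satisfies (O1) with parameter $(s-T,t)$, and that its contact set is
$\hat K(\tau)$. In the second expression the integrand is subharmonic in
$z$ and harmonic outside $\hat K(\tau)$, which gives (O2). Hence
$u=u_{s,t}$ and $\hat K(\tau)=K(\tau)$. \qed

\end{document}
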